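\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\wk}[1]{{:}#1{:}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{\bf A short proof of Markov uniqueness for the stochastic quantization of $P(\Phi)_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

We give a short proof of the theorem of R\"ockner, R.~Zhu and X.~Zhu on restricted Markov uniqueness and uniqueness of probabilistically weak solutions for the stochastic quantization of $P(\Phi)_2$, in finite and in infinite volume. Two solutions whose one-time marginals are the $P(\Phi)_2$ field are mollified and then compared by a single weighted $L^2$ energy estimate. The proof uses no shifted equation, no solution theory for singular SPDEs and no Besov spaces. It does not depend on the degree of the polynomial, and it gives Markov uniqueness without the restriction to quasi-regular forms.

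\smallskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60J46, 81T08}

\noindent{\footnotesize{\bf Keywords}: stochastic quantization, Dirichlet forms, Markov uniqueness, Wick powers, energy estimate}

\section{Introduction}

Let $\Gamma$ be the torus $\mathbb{T}^2$ or the plane $\mathbb{R}^2$. This paper is about uniqueness for the stochastic quantization equation
\begin{equation}\label{sq}
dX=(AX-\wk{p(X)})\,dt+\sqrt2\,dW,\qquad X_0=z.
\end{equation}
Here $A=\Delta-1$, $W$ is a cylindrical Wiener process on $L^2(\Gamma)$, the colons denote Wick ordering, and
\[
p=q',\qquad q(\phi)=\sum_{n=0}^{2N}a_n\phi^n,\qquad a_{2N}>0 .
\]
Following Parisi and Wu [PW81], one regards \eqref{sq} as a dynamics whose equilibrium is the $P(\Phi)_2$ field
\[
\nu(d\phi)=c\,e^{-\int\wk{q(\phi)}dx}\mu(d\phi),
\]
where $\mu$ is the Gaussian measure with covariance $(-A)^{-1}$. On the plane this formula stands for an infinite volume limit. The factor $\sqrt2$ makes the drift equal to the logarithmic derivative of $\nu$. Other normalizations are obtained by rescaling the field, the time and the coefficients $a_n$.

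Albeverio and R\"ockner [AR91] obtained weak solutions of \eqref{sq} from the gradient Dirichlet form of $\nu$. Its generator $L$ is explicit on a domain $D$ of cylinder functions. \emph{Markov uniqueness} means that no other Dirichlet form has a generator extending $(L,D)$. \emph{Restricted Markov uniqueness} means the same among quasi-regular Dirichlet forms. Early uniqueness results, such as [LR98], concern a modified equation with smoother noise.

For \eqref{sq} itself, R\"ockner, R.~Zhu and X.~Zhu [RZZ17, Theorems 3.12 and 4.10] proved restricted Markov uniqueness, together with uniqueness of the weak solution that has $\nu$ as a subinvariant measure. They construct the Wick powers of the Ornstein--Uhlenbeck process $Z$ in weighted Besov spaces and show that $X-Z$ solves the shifted equation of Da Prato and Debussche [DD03]. They then use the well-posedness of that equation, which they prove on the torus and take from Mourrat and Weber [MW17] on the plane, with $N=2$. For the quartic interaction, the stronger property of $L^p$-uniqueness was later proved by Da Prato and Debussche [DD20] on the torus and by Nagoji [N26] on the plane. Both proofs rely on singular SPDE theory and on gradient estimates for the transition semigroup.

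We prove the two theorems of [RZZ17] directly (see Theorem \ref{main1} and Theorem \ref{main2}). Let $X,X'$ be solutions with the same initial value and noise, both having law $\nu$ at each time. The difference $u=X_\eps-X'_\eps$ of their mollifications solves the classical equation
\[
\partial_tu=Au-\sum_{k=0}^{2N-1}\xi_ku^k,\qquad u(0)=0 .
\]
The coefficient $\xi_0$ is a commutator, and the other coefficients are Wick polynomials of $X'_\eps$. At a fixed time they are thus controlled by $\nu$ alone. We test the equation with $u$, write $\xi_k=(1-\Delta)\eta_k$ and integrate by parts once. After that, only moments of $\eta_k$ and $\nabla\eta_k$ at single points are needed, and $u\to0$ follows. Kolmogorov's extension theorem turns every Markovian extension of $(L,D)$ into a solution of this kind, so quasi-regularity plays no role.

In particular we obtain Markov uniqueness without restriction. For the quartic interaction this is contained in [DD20] and [N26]; for $N>2$ we know of no earlier proof. We do not prove $L^p$-uniqueness, and we do not reprove the identification of $X-Z$ in [RZZ17], which our argument bypasses.

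Several of the devices are borrowed. Mollifying a given solution and estimating a commutator is the method of DiPerna and Lions [DL89], and the same Wick commutator occurs in [N26]. The logarithmic functional is that of Crippa and De Lellis [CDL08]. Writing a rough potential as the Laplacian of a function, and offsetting its growth by an exponential weight, are familiar from Hairer and Labb\'e [HL15]. Weighted estimates for the difference of two solutions, after subtracting stochastic terms, appear in [MW17, Section 9] and [GH19, Section 8]. The computation in Section 4.1 follows the use of integration by parts by Glimm and Jaffe [GJ75].

Section 2 lists the classical facts that we quote. Section 3 treats the torus and contains the energy estimate. Section 4 supplies the two additional steps needed on the plane.

\section{Preliminary}

We write $\cD=C_c^\infty(\Gamma)$ and $\cS$ for the Schwartz space; on the torus both are $C^\infty(\mathbb{T}^2)$. The $L^2$ pairing is $\la\cdot,\cdot\ra$, the $L^s(\Gamma)$ norm is $\|\cdot\|_s$, and
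\[
\|f\|_*:=\|f\|_1+\|f\|_{3/2}.
\]
Constants $C$ may depend on $\nu$ and on the order of the moments considered, but not on $\eps$, on points of space or time, or on test functions.

\head{Kernels}

Let $G$ and $K_t$ be the kernels of $(-A)^{-1}$ and $e^{tA}$. The function $G$ is positive and has a logarithmic singularity, $|\nabla G(x)|\le C/|x|$ near $0$, and on the plane both decay exponentially. Also $\|K_t\|_*\le Ce^{-t}(1+t^{-1/3})$. Hence
\begin{equation}\label{ker}
\|G\|_s<\infty\quad(1\le s<\infty),\qquad \|\nabla G\|_*<\infty,\qquad \int_0^\infty\|K_t\|_*\,dt<\infty .
\end{equation}
We shall use the two-dimensional Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|v\|_{8/3}^2\le C\|v\|_2^{3/2}\|v\|_{H^1}^{1/2}.
\end{equation}

\head{The $P(\Phi)_2$ field}

Fix an even, nonnegative $\rho\in C_c^\infty(\mathbb{R}^2)$ of integral one. Let $\eps$ run through a sequence tending to $0$, and put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and $\phi_\eps=\rho_\eps*\phi$. The covariance of $\phi_\eps$ under $\mu$ is $G_{\eps\eps}=\rho_\eps*\rho_\eps*G$. With $c_\eps=G_{\eps\eps}(0)$ and the monic Hermite polynomials $P_j$, set
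\[
\wk{\phi_\eps^j}=c_\eps^{j/2}P_j(c_\eps^{-1/2}\phi_\eps).
\]
Wick ordering is extended to polynomials by linearity.

On the torus, the density $d\nu/d\mu$ belongs to $L^m(\mu)$ for all $m<\infty$ [GJ87, Section 8.6]. On the plane, $\nu$ is the infinite volume field of [GJ87] and [AR91, Section 7], which is constructed for $q$ even up to a linear term. The measure in [RZZ17, Section 4] is the case $q(\phi)=\phi^4/4$. In both volumes the following holds for $0\le j\le 2N-1$.

\begin{itemize}
\item[(F1)] For $f\in\cD$, $\la\wk{\phi_\eps^j},f\ra$ converges in $L^2(\nu)$. The limit is denoted by $\la\wk{\phi^j},f\ra$.
\item[(F2)] For $m<\infty$ and $f\in\cD$ supported in a ball of radius one,
$\|\la\wk{\phi^j},f\ra\|_{L^m(\nu)}\le C\|f\|_{2N}$.
\item[(F3)] Let $\cF C_b^\infty$ consist of the functions $F=\Phi(\la\phi,l_1\ra,\dots,\la\phi,l_n\ra)$ with $\Phi\in C_b^\infty(\mathbb{R}^n)$ and $l_i\in\cD$. For such $F$ and $h\in\cD$,
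\[
\int\partial_hF\,d\nu=-\int F\beta_h\,d\nu,\qquad \beta_h:=\la\phi,Ah\ra-\la\wk{p(\phi)},h\ra .
\]
\end{itemize}
For the torus see [GJ87, Chapter 8 and (9.1.32)]. For the plane see [GJ87, Theorem 12.2.1 and Corollary 12.2.4] and [AR91, Theorem 7.11]. These static facts are also the starting point of [RZZ17]. On the plane our uniqueness proof uses nothing else about $\nu$.

Put $\|f\|_{(r)}=\sum_Q\|f\|_{L^r(Q)}$, where $Q$ runs over the unit lattice squares (on the torus, $\|f\|_{(r)}=\|f\|_r$). By a partition of unity, (F2) extends to
\begin{equation}\label{glob}
\|\la\wk{\phi^j},f\ra\|_{L^m(\nu)}\le C\|f\|_{(2N)},\qquad f\in\cS .
\end{equation}
In particular, for fixed $\eps$ the moments of $\phi_\eps(x)$ are bounded in $x$, so that $\la\wk{\phi_\eps^j},f\ra$ makes sense for $f\in L^1$.

\head{Solutions given by Dirichlet forms}

Let $E\subset\cS'$ be the state space of [RZZ17]. It is a separable Hilbert space with $\nu(E)=1$, namely $H^{-1-\kappa}$, $\kappa>0$, on the torus and a weighted Sobolev space of sufficiently negative order on the plane. We quote the existence theory from [AR91, Theorems 3.6, 6.1, 6.10 and Section 7]. The closure $(\cE,D(\cE))$ of
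\[
\cE(F,F')=\int\la DF,DF'\ra\,d\nu,\qquad F,F'\in\cF C_b^\infty,
\]
is a quasi-regular Dirichlet form on $L^2(E;\nu)$. It is properly associated with a diffusion $M$ on $E$ which has continuous paths, has $\nu$ as an invariant measure, and is a weak solution of \eqref{sq} in the sense of Definition \ref{def} below.

Let $(L,D(L))$ be the generator of $\cE$. By (F3), $\cF C_b^\infty\subset D(L)$, and for $l\in\cD$
\begin{equation}\label{gen}
Le^{i\la\cdot,l\ra}=(i\beta_l-\|l\|_2^2)\,e^{i\la\cdot,l\ra}.
\end{equation}
Let $D_0$ be the span of the functions $\cos\la\cdot,l\ra$ and $\sin\la\cdot,l\ra$, $l\in\cD$. It is dense in $L^2(\nu)$. Throughout, $D$ is any $\mathbb{Q}$-subspace of $D(L)$ whose closure in the graph norm contains $D_0$. Examples are $\cF C_b^\infty$ and the countable, point separating space spanned over $\mathbb{Q}$ by these sines and cosines with $l$ in a countable dense subset of $\cD$.

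It is convenient to have a larger space in which the drift lives. Let $(e_k)_{k\ge1}$ be the trigonometric or Hermite basis of $L^2(\Gamma)$ and
\[
E_1=\Big\{\phi\in\cS':\sum_kk^{-s}\la\phi,e_k\ra^2<\infty\Big\}.
\]
The norms $\|e_k\|_{(2N)}$ and $\|Ae_k\|_{(2N)}$ grow polynomially in $k$. So by \eqref{glob}, for $s$ large, $\wk{\phi^j}$ and $\beta(\phi):=A\phi-\wk{p(\phi)}$ define elements of $L^2(\nu;E_1)$, of which we fix Borel versions. We also take $s$ so large that $E\subset E_1$ continuously and that cylindrical Wiener processes have continuous versions in $E_1$.

\section{Finite volume case}

Only Lemma \ref{mom1} and the first paragraph of the proof of Theorem \ref{path1} use that $\Gamma$ is the torus. Everything else in this section is written for both volumes.

\subsection{Wick powers}

\begin{lemma}\label{mom1}
Let $\Gamma=\mathbb{T}^2$. For $0\le j\le2N-1$, $m<\infty$ and $f\in L^1\cap L^{3/2}$,
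\begin{equation}\label{mom}
\|\la\wk{\phi_\eps^j},f\ra\|_{L^m(\nu)}\le C\|f\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $j\ge1$. By the Cauchy--Schwarz inequality the left side is at most a constant times the $L^{2m}(\mu)$ norm. By Gaussian hypercontractivity [J97, Theorem 5.10] this is at most a constant times the $L^2(\mu)$ norm. The square of the latter is
\[
j!\iint f(x)f(y)G_{\eps\eps}(x-y)^j\,dx\,dy\le j!\,\|f\|_1\|f\|_{3/2}\|G\|_{3j}^j .\qedhere
\]
\end{proof}

By (F1) and Fatou's lemma, \eqref{mom} also holds for $\wk{\phi^j}$ and $f\in\cD$, hence by \eqref{glob} for $f\in\cS$.

Call a smooth function \emph{tempered} if each of its derivatives grows at most polynomially. For tempered $\xi$ put
\[
\cN(\xi)=|G*\xi|+|\nabla G*\xi| .
\]
Since $\xi=(1-\Delta)(G*\xi)$, one integration by parts gives
\begin{equation}\label{dual}
\Big|\int\xi\psi\,dx\Big|\le\int\cN(\xi)\,(|\psi|+|\nabla\psi|)\,dx
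\end{equation}
for every Lipschitz $\psi$ that decays exponentially together with its gradient. We define the commutator $R_\eps$ and the weight $w$ by
\[
R_\eps(\phi)=\rho_\eps*\wk{p(\phi)}-\wk{p(\phi_\eps)},\qquad
w=1\ \text{ on }\mathbb{T}^2,\qquad w(x)=e^{-|x|}\ \text{ on }\mathbb{R}^2 .
\]
In both cases $w\in L^1$ and $|\nabla w|\le w$.

\begin{lemma}\label{comm}
Assume \eqref{mom}. Then for $0\le j\le2N-1$ and $m<\infty$,
\[
\sup_{\eps,x}\|\cN(\wk{\phi_\eps^j})(x)\|_{L^m(\nu)}<\infty,\qquad
\lim_{\eps\to0}\iint\cN(R_\eps(\phi))^2w\,dx\,d\nu=0 .
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{mom} for $f=G(x-\cdot)$ and $f=\partial_iG(x-\cdot)$, in view of \eqref{ker}. For the second, consider the linear maps
\[
f\mapsto\la R_\eps(\phi),f\ra=\la\wk{p(\phi)},f_\eps\ra-\la\wk{p(\phi_\eps)},f\ra .
\]
By \eqref{mom} they are uniformly bounded from $L^1\cap L^{3/2}$ to $L^2(\nu)$. By (F1) they tend to zero on the dense subspace $\cD$, hence on the whole space. So $\|\cN(R_\eps)(x)\|_{L^2(\nu)}$ is bounded in $(\eps,x)$ and tends to zero for each $x$. Dominated convergence finishes the proof.
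\end{proof}

\subsection{Relations between two solutions}

By a \emph{$\nu$-solution} we mean a continuous $E_1$-valued process $X$ such that each $X_t$ has law $\nu$ and
\begin{equation}\label{W}
W_t:=\frac1{\sqrt2}\Big(X_t-X_0-\int_0^t\beta(X_s)\,ds\Big)
\end{equation}
is a cylindrical Wiener process independent of $X_0$. The next lemma is the core of the paper.

\begin{lemma}\label{energy}
Assume \eqref{mom}. Let $X,X'$ be $\nu$-solutions on one probability space with $X_0=X'_0$ and $W=W'$. Let $f\in\cD$ satisfy $\int f^2w^{-1}dx\le1$. Then for all $t,\delta>0$ and all bounded Borel sets $B\subset\Gamma$,
\begin{equation}\label{log}
\Ex\log\Big(1+\frac{\la X_t-X'_t,f\ra^2}{\delta}\Big)\le Ct\Big(|B|^{1/3}+\frac1\delta\int_{\Gamma\setminus B}w\,dx\Big),
\end{equation}
with $C$ independent of $\delta$ and $B$.
\end{lemma}

\begin{proof}
Put $u=X_\eps-X'_\eps$ and $g=\wk{p(X)}-\wk{p(X')}$. Subtracting the two equations gives
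\[
\partial_tu=Au-\rho_\eps*g,\qquad u(0)=0 .
\]
Convolution with $\rho_\eps$ maps $E_1$ continuously into each $C^k$ with a suitable polynomial weight. So $u$ is tempered in $x$ and absolutely continuous in $t$, and the computations below are classical, for a.e.\ $t$.

\emph{Step 1: the coefficients.} By Duhamel's formula,
\[
u(t,x)=-\int_0^t\la g_s,(\rho_\eps*K_{t-s})(x-\cdot)\ra\,ds .
\]
Since $X_s$ and $X'_s$ have law $\nu$, Minkowski's inequality, \eqref{mom} and \eqref{ker} show that every moment of $u(t,x)$ is bounded uniformly in $(\eps,t,x)$. Taylor's formula and $P_j'=jP_{j-1}$ give
\[
\rho_\eps*g=\sum_{k=0}^{2N-1}\xi_ku^k,\qquad \xi_0=R_\eps(X)-R_\eps(X'),\qquad \xi_k=\frac1{k!}\wk{p^{(k)}(X'_\eps)}\quad(k\ge1).
\]
Set $\Theta=\sum_{k=1}^{2N-1}\cN(\xi_k)|u|^{k-1}$. By Lemma \ref{comm} and H\"older's inequality,
\begin{equation}\label{theta}
\sup_{\eps,t,x}\Ex\big[\Theta^8+\Theta^2u^2\big]<\infty,\qquad
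\lim_{\eps\to0}\,\sup_t\,\Ex\int\cN(\xi_0)^2w\,dx=0 .
\end{equation}

\emph{Step 2: the energy inequality.} Let
\[
y=\int u^2w\,dx,\qquad I=\int(u^2+|\nabla u|^2)w\,dx .
\]
As $|\nabla w|\le w$, we have $2\int(Au)uw\,dx\le-I$. Also, \eqref{dual} with $\psi=u^{k+1}w$ gives
\[
\Big|\int\xi_ku^{k+1}w\,dx\Big|\le2N\int\cN(\xi_k)|u|^k(|u|+|\nabla u|)w\,dx .
\]
Summing over $k$ and using Young's inequality, we get
\begin{align*}
y'&\le-I+4N\int\big(\cN(\xi_0)+\Theta|u|\big)(|u|+|\nabla u|)w\,dx\\
&\le-\tfrac12I+C\int\cN(\xi_0)^2w\,dx+C\int\Theta^2u^2w\,dx .
\end{align*}
The function $v=u\sqrt w$ satisfies $\|v\|_2^2=y$ and $\|v\|_{H^1}^2\le2I$. By H\"older's inequality, \eqref{gn} and Young's inequality,
\[
C\int_B\Theta^2v^2dx\le C\|\Theta\|_{L^8(B)}^2\|v\|_{8/3}^2\le C\|\Theta\|_{L^8(B)}^2\,y^{3/4}I^{1/4}\le\tfrac12I+C\|\Theta\|_{L^8(B)}^{8/3}\,y .
\]
Therefore $y'\le ay+b$, where
\[
a=C\Big(\int_B\Theta^8dx\Big)^{1/3},\qquad b=C\int\cN(\xi_0)^2w\,dx+C\int_{\Gamma\setminus B}\Theta^2u^2w\,dx .
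\]

\emph{Step 3: the limit $\eps\to0$.} Since $y(0)=0$ and $y'/(\delta+y)\le a+b/\delta$,
\[
\log\big(1+y(t)/\delta\big)\le\int_0^t(a+b/\delta)\,ds .
\]
By \eqref{theta} and Jensen's inequality, $\Ex a\le C|B|^{1/3}$ and $\Ex b\le o(1)+C\int_{\Gamma\setminus B}w\,dx$ as $\eps\to0$, uniformly in time. Finally, $\la u(t),f\ra^2\le y(t)$ and $\la u(t),f\ra\to\la X_t-X'_t,f\ra$. Fatou's lemma gives \eqref{log}.
\end{proof}

\begin{theorem}\label{path1}
Let $\Gamma=\mathbb{T}^2$. Two $\nu$-solutions with the same $X_0$ and $W$ coincide almost surely. All $\nu$-solutions have the same law.
\end{theorem}

\begin{proof}
Take $B=\Gamma$ in \eqref{log} and let $\delta\to0$. The right side does not depend on $\delta$, so $\la X_t-X'_t,f\ra=0$ a.s. By separability and path continuity, $X=X'$ a.s.

The second claim follows by the coupling of Yamada and Watanabe [YW71]. By \eqref{W}, the pair $(X_0,W)$ is a Borel function of the path, and its law is the same for all $\nu$-solutions. Given two of them, disintegrate their laws on the Polish space $C([0,\infty);E_1)$ with respect to $(X_0,W)$ and form the conditionally independent product. The two coordinates are then $\nu$-solutions with the same $X_0$ and $W$, so they coincide. No filtration has to be checked, since Lemma \ref{energy} uses no stochastic calculus.
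\end{proof}

\subsection{Markov uniqueness}

We call a strongly continuous semigroup $(T_t)$ on $L^2(\nu)$ \emph{admissible} if its generator extends $(L,D)$ and, whenever $0\le F\le1$,
\[
0\le T_tF\le1,\qquad \int T_tF\,d\nu\le\int F\,d\nu .
\]
Symmetry is not required. The semigroup of $\cE$ is admissible.

\begin{lemma}\label{proc}
For every admissible semigroup there is a $\nu$-solution $X$ such that $\Ex[F(X_0)F'(X_t)]=\int F\,T_tF'\,d\nu$ for all $F,F'\in L^2(\nu)$ and $t\ge0$.
\end{lemma}

\begin{proof}
The generator $\tilde L$ is closed, so it satisfies \eqref{gen} for all $l\in\cD$. The choice $l=0$ gives $T_t1=1$. Subinvariance, applied to $F$ and $1-F$, then shows that $\nu$ is invariant. As $E$ is Polish, each $T_t$ is given by a Markov kernel. Kolmogorov's extension theorem yields a stationary $E$-valued process $X$ with marginal $\nu$ and
\[
\Ex[F(X_{t+h})\,|\,\cF_t]=T_hF(X_t),\qquad F\in L^2(\nu),
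\]
where $(\cF_t)$ is its completed natural filtration. By strong continuity, $t\mapsto F(X_t)$ is continuous in $L^2(P)$ for every $F\in L^2(\nu)$. So $X$ is continuous in probability and we may take it jointly measurable. Time integrals of $F(X_t)$ are $L^2$-limits of Riemann sums and hence adapted. Define $W$ by \eqref{W}.

We identify $W$ by the usual exponential martingale (cf.\ [SV79, Section 4.2]). Fix $l\in\cD$ and put
\[
F=e^{i\la\cdot,l\ra},\qquad \gamma=i\beta_l-\|l\|_2^2,\qquad J_t=\exp\Big(-\int_0^t\gamma(X_r)\,dr\Big).
\]
Then $|J_t|=e^{t\|l\|_2^2}$, and $J$ is continuously differentiable in $L^2(P)$ with $J'_t=-\gamma(X_t)J_t$. Let $\Psi$ be bounded and $\cF_s$-measurable. The function $\varphi(t)=\Ex[\Psi J_tF(X_t)]$, $t\ge s$, is continuous, and as $h\downarrow0$,
\begin{align*}
\varphi(t+h)-\varphi(t)&=\Ex[\Psi J_t(T_hF-F)(X_t)]+\Ex[\Psi(J_{t+h}-J_t)F(X_{t+h})]\\
&=h\,\Ex[\Psi J_t(\tilde LF-\gamma F)(X_t)]+o(h)=o(h).
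\end{align*}
So $\varphi$ is constant, which means that
\[
J_tF(X_t)=F(X_0)\exp\big(i\sqrt2\la W_t,l\ra+t\|l\|_2^2\big)
\]
is a martingale. Equivalently,
\[
\Ex\big[e^{i\sqrt2\la W_t-W_s,l\ra}\,\big|\,\cF_s\big]=e^{-(t-s)\|l\|_2^2},\qquad l\in\cD,\ s\le t .
\]
Hence $W$ is a cylindrical Wiener process independent of $X_0$. It has a continuous modification in $E_1$, and by \eqref{W} so has $X$. This modification is a $\nu$-solution.
\end{proof}

We now recall the notions in the statement of [RZZ17]. Let $\cE^{\rm q.r.}$ be the set of quasi-regular Dirichlet forms on $L^2(E;\nu)$ which agree with $\cE$ on $D\times D$ and whose generator has a domain containing $D$.

\begin{definition}\label{def}
Let $\tilde M=(\Omega,\cF,(\mathcal M_t),(X_t),(P^z))$ be a $\nu$-special standard process on $E$ [MR92, Chapter IV], with transition function $\tilde p_t$.

(i) $\tilde M$ \emph{solves the martingale problem} for $(L,D)$ if $F(X_t)-F(X_0)-\int_0^tLF(X_s)ds$ is a $P^\nu$-martingale for each $F\in D$.

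(ii) $\tilde M$ is a \emph{probabilistically weak solution} of \eqref{sq} if there is a process $W$ such that, under $P^z$ for $\nu$-a.e.\ $z$, $W$ is an $(\mathcal M_t)$-cylindrical Wiener process and
\[
\la X_t-X_0,l\ra=\int_0^t\beta_l(X_s)\,ds+\sqrt2\la W_t,l\ra,\qquad t\ge0,\ l\in\cD .
\]

(iii) $\nu$ is \emph{subinvariant} for $\tilde M$ if $\int\tilde p_tF\,d\nu\le\int F\,d\nu$ for all $F\ge0$.

(iv) Two such processes are \emph{$\nu$-equivalent} if there is a Borel set of full $\nu$-measure which neither process leaves when started in it, and on which their transition functions agree.
\end{definition}

We need one fact from the general theory [MR92, Chapter IV, Theorems 1.15, 5.1 and 6.4]. On a Polish space, a $\nu$-special standard process associated with a Dirichlet form is properly associated with it, and any two processes properly associated with the same form are $\nu$-equivalent.

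\begin{theorem}\label{main1}
Let $\Gamma=\mathbb{T}^2$.

{\rm(i)} Up to $\nu$-equivalence, $M$ is the only probabilistically weak solution of \eqref{sq} for which $\nu$ is subinvariant.

{\rm(ii)} $(\cE,D(\cE))$ is the only Dirichlet form on $L^2(E;\nu)$ whose generator extends $(L,D)$. In particular $\sharp\cE^{\rm q.r.}=1$. Up to $\nu$-equivalence, $M$ is the only $\nu$-special standard process that is associated with a Dirichlet form and solves the martingale problem for $(L,D)$.
\end{theorem}

\begin{proof}
By Lemma \ref{proc} and Theorem \ref{path1}, the semigroup of $\cE$ is the only admissible one. The semigroup of any Dirichlet form and its adjoint are sub-Markovian, so the semigroup is admissible as soon as its generator extends $(L,D)$. This proves the first claim of (ii). It applies to every form in $\cE^{\rm q.r.}$, because $D$ is dense in $L^2(\nu)$.

Next let $\tilde M$ solve the martingale problem for $(L,D)$, with $\nu$ subinvariant. By Jensen's inequality and right continuity of the paths, $\tilde p_t$ induces a strongly continuous contraction semigroup $(T_t)$ on $L^2(\nu)$. Conditioning the martingale on $X_0$ gives
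\[
T_tF-F=\int_0^tT_sLF\,ds,\qquad F\in D .
\]
So $(T_t)$ is admissible. Hence $\tilde M$ is associated with $\cE$, and it is $\nu$-equivalent to $M$ by the fact just quoted. Since $M$ solves the martingale problem by the Markov property, the last claim of (ii) follows.

Finally, by It\^o's formula a probabilistically weak solution solves the martingale problem for $(L,D_0)$. The previous paragraph with $D=D_0$ gives (i).
\end{proof}

\begin{remark}
In [RZZ17], $D$ is a countable point separating space of cylinder functions, and it is used through the property that solutions of the martingale problem for $(L,D)$ are weak solutions of \eqref{sq}. Our condition on $D$ is an explicit form of this requirement. Part (i) does not involve $D$, so it gives the restricted statement for any other domain with that property as well.
\end{remark}

\section{Infinite volume case}

Now let $\Gamma=\mathbb{R}^2$. Two things remain to be done. The bound \eqref{mom} needs a new proof, because $\nu$ has no density with respect to $\mu$. In \eqref{log} we can no longer take $B=\Gamma$.

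\subsection{Wick powers}

\begin{lemma}\label{mom2}
The bound \eqref{mom} holds for $\Gamma=\mathbb{R}^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: extension of {\rm(F3)}.} Let $\mathcal P$ be the set of polynomials in the variables $\la\wk{\phi^j},f\ra$, with $j\le2N-1$ and $f\in\cS$. For $h\in\cS$, let $\partial_h$ act on $\mathcal P$ by the Leibniz rule and
\[
\partial_h\la\wk{\phi^j},f\ra=j\la\wk{\phi^{j-1}},fh\ra .
\]
We claim that (F3) holds for $F\in\mathcal P$ and $h\in\cS$. By \eqref{glob} and a cutoff, it suffices to treat a $C_c^\infty$ function of finitely many of these variables, with $h$ and all test functions in $\cD$. If every $\wk{\phi^j}$ in $F$ is replaced by $\wk{\phi_\eps^j}$, the formula follows from (F3) by taking Riemann sums in $x$ and cutting off the powers. The derivative of $\la\wk{\phi_\eps^j},f\ra$ is $j\la\wk{\phi_\eps^{j-1}},fh_\eps\ra$, and $fh_\eps\to fh$ in $\cD$. By (F1) and the Banach--Steinhaus theorem, this derivative converges to $j\la\wk{\phi^{j-1}},fh\ra$ in $L^2(\nu)$. Letting $\eps\to0$ proves the claim.

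\emph{Step 2: Wick products have bounded expectations.} Let $x_1,\dots,x_n\in\mathbb{R}^2$, not necessarily distinct, and put $h_i=(\rho_\eps*G)(x_i-\cdot)\in\cS$. Then $\partial_{h_i}\phi_\eps(x_k)=G_{\eps\eps}(x_i-x_k)$, so the Wick product with respect to $\mu$ is
\[
\wk{\phi_\eps(x_1)\cdots\phi_\eps(x_n)}=(\phi_\eps(x_1)-\partial_{h_1})\cdots(\phi_\eps(x_n)-\partial_{h_n})1 .
\]
Moreover $\beta_{h_i}=-\phi_\eps(x_i)-\la\wk{p(\phi)},h_i\ra$. Step 1, applied to a product $FF'$ of elements of $\mathcal P$, gives
\[
\int F'\,\big(\phi_\eps(x_i)-\partial_{h_i}\big)F\,d\nu=\int F\,\big(\partial_{h_i}-\la\wk{p(\phi)},h_i\ra\big)F'\,d\nu .
\]
Using this $n$ times, we obtain
\[
\int\wk{\phi_\eps(x_1)\cdots\phi_\eps(x_n)}\,d\nu
=\sum_\pi(-1)^{|\pi|}\int\prod_{S\in\pi}\Big\la\wk{p^{(|S|-1)}(\phi)},\prod_{i\in S}h_i\Big\ra\,d\nu ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Each $h_i$ is an average of translates of $G$, and $\|G\|_{(r)}<\infty$ for all $r<\infty$. Hence
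\[
\Big\|\prod_{i\in S}h_i\Big\|_{(2N)}\le\prod_{i\in S}\|h_i\|_{(2N|S|)}\le C .
\]
By \eqref{glob} and H\"older's inequality,
\begin{equation}\label{schw}
\sup_{\eps,x_1,\dots,x_n}\Big|\int\wk{\phi_\eps(x_1)\cdots\phi_\eps(x_n)}\,d\nu\Big|<\infty .
\end{equation}

\emph{Step 3: moments.} Let $j\ge1$ and let $m$ be even. Wick's theorem [J97, Theorem 3.15], which is an identity between polynomials, writes $\prod_{i=1}^m\wk{\phi_\eps^j}(x_i)$ as a sum over a finite set of diagrams depending only on $j$ and $m$. Each term is a product of at most $jm/2$ factors $G_{\eps\eps}(x_i-x_k)$, $i<k$, times a Wick product as in \eqref{schw} with $n\le jm$. Therefore
\[
\Big|\int\prod_{i=1}^m\wk{\phi_\eps^j}(x_i)\,d\nu\Big|\le C\Big(1+\sum_{i<k}G_{\eps\eps}(x_i-x_k)^{jm}\Big).
\]
Integrating against $\prod_i|f(x_i)|$ gives
\[
\int\la\wk{\phi_\eps^j},f\ra^m\,d\nu\le C\|f\|_1^m+C\|f\|_1^{m-1}\|f\|_{3/2}\|G\|_{3jm}^{jm}\le C\|f\|_*^m .\qedhere
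\]
\end{proof}

\subsection{Relations between two solutions}

\begin{theorem}\label{path2}
Let $\Gamma=\mathbb{R}^2$. Two $\nu$-solutions with the same $X_0$ and $W$ coincide almost surely. All $\nu$-solutions have the same law.
\end{theorem}

\begin{proof}
By Lemma \ref{mom2}, Lemma \ref{energy} applies. Take $B=\{|x|\le R\}$ and
\[
\delta=\delta_R=\int_{|x|>R}w\,dx=2\pi(1+R)e^{-R}.
\]
Then \eqref{log} gives
\[
\Ex\Big[\frac1R\log\Big(1+\frac{\la X_t-X'_t,f\ra^2}{\delta_R}\Big)\Big]\le Ct\,\frac{R^{2/3}+1}{R}.
\]
As $R\to\infty$, the right side tends to $0$, and the random variable on the left tends to the indicator of $\{\la X_t-X'_t,f\ra\ne0\}$. By Fatou's lemma this event has probability zero. Hence $X=X'$ a.s. Uniqueness in law follows by the coupling in the proof of Theorem \ref{path1}.
\end{proof}

\subsection{Markov uniqueness}

\begin{theorem}\label{main2}
Let $\Gamma=\mathbb{R}^2$.

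{\rm(i)} Up to $\nu$-equivalence, $M$ is the only probabilistically weak solution of \eqref{sq} for which $\nu$ is subinvariant.

{\rm(ii)} $(\cE,D(\cE))$ is the only Dirichlet form on $L^2(E;\nu)$ whose generator extends $(L,D)$. In particular $\sharp\cE^{\rm q.r.}=1$. Up to $\nu$-equivalence, $M$ is the only $\nu$-special standard process that is associated with a Dirichlet form and solves the martingale problem for $(L,D)$.
\end{theorem}

\begin{proof}
Section 3.3 applies word for word, with Theorem \ref{path2} in place of Theorem \ref{path1}.
\end{proof}

\end{document}
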